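\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbL}{\mathbb L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tf}{\mathtt F}
\newcommand{\Var}{\operatorname{Var}}

\title[Directed polymer with a defect line]{On the order of the pinning transition for a directed polymer with a defect line in Gaussian environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the directed polymer in dimension $1+d$, in an IID Gaussian environment, with an extra reward $h$ for each visit to a fixed line. Without disorder, the pinning transition is of first order when $d\ge5$. We prove that disorder in the bulk always rules this out. For every $d\ge1$ and every temperature, zero included, the free energy is continuously differentiable in $h$, so that the density of contacts is continuous and vanishes at the critical point. Throughout the weak disorder phase, the transition is at least of order $2$. More generally, if the model without defect has fluctuations at most $n^\chi$, then the critical exponent is at least $2(1-\chi)$.
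\end{abstract}

\maketitle

\section{Introduction}

How an elastic line in a random medium detaches from an extended defect is a classical problem of statistical physics. It was raised by Kardar \cite{Kardar} for interfaces in random magnets, and taken up again for flux lines in superconductors with columnar pins \cite{BK,HN,KL,TL}. The defect holds the line, while the impurities of the bulk offer it better routes elsewhere. Renormalization arguments predict that the resulting transition is continuous. A comparison in the style of Imry and Ma \cite{IM} gives a reason. Over a length $n$, the energy of a pinned line fluctuates by $\sqrt n$, and that of a free line by $n^\chi$ only, with $\chi<1/2$. These two states should therefore be unable to coexist.

Rigorous results on the order of the transition exist when the disorder is carried by the defect alone, and for a few exactly solvable planar models. For disorder in the bulk, and in the absence of exact formulas, we know of no such result in any dimension. Here we prove the predicted continuity for the lattice polymer in Gaussian environment, in all dimensions and at all temperatures, and we give lower bounds on the order of the transition.

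\subsection{The directed polymer with a defect line}

Fix $d\ge1$ and $\beta\in(0,\infty]$, with the convention $1/\infty=0$. Let
$\bbL:=\{(i,x)\in\bbZ\times\bbZ^d:\ i+|x|_1\text{ is even}\}$,
and let $(\omega_{i,x})_{(i,x)\in\bbL}$ be IID standard Gaussian variables, with law $\bbP$. A \emph{path} on $[a,b]$ is a nearest-neighbor sequence $\pi=(\pi_i)_{a\le i\le b}$ with $(i,\pi_i)\in\bbL$. For $h\in\bbR$, its energy is
\[
H^h(\pi):=\sum_{i=a+1}^b\big(\omega_{i,\pi_i}+h\ind_{\{\pi_i=0\}}\big).
\]
The \emph{value} of a finite set $\Pi$ of paths on $[a,b]$ is
\begin{equation}
T^h(\Pi):=\frac1\beta\log\sum_{\pi\in\Pi}e^{\beta H^h(\pi)},
\end{equation}
to be read as $\max_{\pi\in\Pi}H^h(\pi)$ if $\beta=\infty$, which is last passage percolation.

For even $a\le b$, we write $T^h(a,b)$ for the value of the set of paths with $\pi_a=\pi_b=0$. The \emph{polymer measure} $\langle\cdot\rangle_{n,h}$ gives such a path on $[0,n]$ a weight proportional to $e^{\beta H^h(\pi)}$. If $\beta=\infty$, it is carried by the a.s.\ unique maximizer. Limits in $n$ are taken along even integers.

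\begin{proposition}\label{prop:F}
For every $h\in\bbR$, the limit
\[
f(h):=\lim_{n\to\infty}\frac1nT^h(0,n)=\sup_n\frac1n\bbE T^h(0,n)
\]
exists a.s.\ and is finite. The function $f$ is convex, non-decreasing and $\frac12$-Lipschitz.
\end{proposition}

This is standard, see \cite{AY}. It follows from the superadditivity of the mean together with \eqref{eq:conc}--\eqref{eq:max} below. We set
\[
f_0:=f(0),\qquad \tf(h):=f(h)-f_0,\qquad h_c:=\sup\{h:\ \tf(h)\le0\}.
\]
Clearly $h_c\ge0$. The path $0,e_1,0,e_1,\dots$ shows that $f(h)\ge h/2$, so $h_c<\infty$ and $\tf(h_c)=0$.

Let $\cN_n:=\sum_{i=1}^n\ind_{\{\pi_i=0\}}$ be the number of contacts. By convexity, wherever $\tf$ is differentiable,
\begin{equation}\label{eq:contacts}
\lim_{n\to\infty}\frac1n\langle\cN_n\rangle_{n,h}=\tf'(h)\qquad\text{a.s.}
\end{equation}
The polymer is thus pinned for $h>h_c$. The transition is of \emph{first order} if the right derivative of $\tf$ at $h_c$ is positive, and \emph{continuous} otherwise.

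\subsubsection{The homogeneous model}

If $\omega$ is replaced by $0$ and $\beta<\infty$, the contacts form a renewal process and the model can be solved \cite[Ch.~2]{Giacomin}. As $u\searrow0$, the excess free energy $\tf(h_c+u)$ is of order $u^2$ for $d\in\{1,3\}$, smaller than any power for $d=2$, of order $u/\log(1/u)$ for $d=4$, and of order $u$ for $d\ge5$. In this last case the density of contacts jumps at $h_c$.

\subsection{The case of a disorder carried by the line}

If only the variables $\omega_{i,0}$ are kept, one obtains the disordered pinning model. Two results about it are relevant here.

\textbullet\ Giacomin and Toninelli \cite{GT} proved that $\tf(h_c+u)\le Cu^2$. They compare the gain from rare favorable stretches of the line with the cost of reaching them. This cost is logarithmic in the distance.

\textbullet\ Lacoin \cite{Lacoin} considered renewals for which an excursion of length $n$ costs $n^\zeta$. The transition is then smoothed if $\zeta\le1/2$, with exponent at least $2(1-\zeta)$ when $\zeta<1/2$. It \emph{remains of first order} if $\zeta>1/2$.

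Hence a one-dimensional random defect does not by itself guarantee continuity. The outcome depends on the cost of long excursions.

\subsection{The case of a disorder in the bulk}

Excursions now have random weights, and the weights of overlapping excursions are dependent. Their cost is governed by the fluctuations of the model without defect, for which we refer to \cite{Comets}.

For $\beta<\infty$, put $\lambda:=\beta/2+\beta^{-1}\log(2d)$. Let $\Pi_j$ be the set of all paths on $[0,j]$ started at $0$, and let $W_j:=\exp\big(\beta T^0(\Pi_j)-\beta j\lambda\big)$. This is a martingale with mean one. One says that \emph{weak disorder} holds if $\lim_jW_j>0$ a.s. This requires $d\ge3$, and in that case it holds for small $\beta$.

Outside weak disorder, Gaussian concentration bounds the cost of an excursion by $C\sqrt{n\log n}$, which is on the wrong side of Lacoin's threshold. Alexander and Zygouras \cite{AZ}, building on \cite{BR,BKS}, obtained a bound $o(\sqrt n)$ for the polymer with a free endpoint and $\beta<\infty$. We adapt their method below. The model with a defect line was studied by Alexander and Y{\i}ld{\i}r{\i}m \cite{AY}, whose results concern the position of $h_c$.

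\subsection{Comparison with the exactly solvable models}

For exponential last passage percolation in the plane, Basu, Sidoravicius and Sly \cite{BSS} proved that any reinforcement of the diagonal changes the time constant. Sarkar, Sly and Zhang \cite{SSZ} showed that this transition is of infinite order. In the solvable half-plane models of Baik and Rains \cite{BaikRains}, the transition is of second order. These works rest on exact formulas, which have no counterpart for Gaussian weights or for $d\ge2$.

\medskip
The results are stated in Section~\ref{sec:results}. Section~\ref{sec:bulk} deals with the model without defect, and Section~\ref{sec:defect} contains the proofs of the three theorems. Two Gaussian inequalities are proved in the Appendix. Unless otherwise stated, constants depend only on $d$ and $\beta$, and $C$ may change from line to line.

\section{Main results}\label{sec:results}

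\subsection{Continuity of the transition}

For $x\ge1$, let
\[
\ell(x):=\frac{\log\log(x+20)}{\sqrt{\log(x+20)}}.
\]
This function is at most $1$ and tends to $0$. Moreover $\ell(x^2)$ and $\ell(x)$ are comparable.

\begin{theorem}\label{thm:cont}
Let $d\ge1$ and $\beta\in(0,\infty]$. Then $\tf(h)=0$ for $h\le h_c$, and for all $u\in(0,1]$
\begin{equation}\label{eq:cont}
\tf(h_c+u)\le C\,u\,\ell(1/u).
\end{equation}
Moreover $\tf$ is continuously differentiable on $\bbR$, and for all $h\in\bbR$ and $u\in(0,1]$
\begin{equation}\label{eq:mod}
0\le\tf'(h+u)-\tf'(h)\le C\sqrt{\ell(1/u)}.
\end{equation}
\end{theorem}

In particular the limit \eqref{eq:contacts} exists for every $h$. The density of contacts has no jump, either at $h_c$ or inside the pinned phase. For $d\ge5$, an arbitrarily weak disorder thus changes the order of the transition.

\subsection{Smoothing in the weak disorder phase}

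\begin{theorem}\label{thm:weak}
If weak disorder holds, then $\tf(h_c+u)\le Cu^2$ for all $u\ge0$.
\end{theorem}

The inequality of Giacomin and Toninelli therefore survives the presence of disorder in the bulk, and the critical exponent differs from the homogeneous one for every $d\ge4$. No second moment condition is required.

\subsection{The role of the bulk fluctuations}

For even $a\le b$ and even $n\ge2$, define
\begin{equation}\label{eq:defG}
\begin{gathered}
G^h(a,b):=T^h(a,b)-(b-a)f_0,\\
D(n):=\max_{0\le a\le b\le n}\big(-G^0(a,b)\big),\qquad \Psi(n):=\bbE D(n).
\end{gathered}
\end{equation}
Note that $D(n)\ge0$, since $G^0(a,a)=0$. It is the largest price paid, without defect, for joining two points of the line within $[0,n]$.

\begin{theorem}\label{thm:general}
Let $A\ge1$, $\chi\in(0,1)$ and $\psi:[1,\infty)\to(0,\infty)$ be such that
\begin{equation}\label{eq:psi}
\begin{aligned}
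\psi(y)&\le A(y/x)^\chi\psi(x)&&\text{for }1\le x\le y,\\
\Psi(n)+\log n&\le\psi(n)&&\text{for even }n\ge2.
\end{aligned}
\end{equation}
Then, with $C=C(\beta,A,\chi)$, for all $u\in(0,1]$ and all even $n\ge2$,
\begin{equation}
\tf(h_c+u)\le Cu^2\psi(u^{-2}),\qquad \bbE\langle\cN_n\rangle_{n,h_c}\le C\sqrt n\,\psi(n).
\end{equation}
\end{theorem}

So $\Psi(n)=O(n^\chi)$ implies $\tf(h_c+u)=O(u^{2(1-\chi)})$. This is Lacoin's bound, with the fluctuation exponent in the role of $\zeta$. The unconditional results come from the next estimates.

\begin{proposition}\label{prop:bulk}
Let $n\ge2$ be even.
\begin{itemize}
\item[(i)] For all $d\ge1$ and $\beta\in(0,\infty]$, one has $\Psi(n)\le C\sqrt n\,\ell(n)$.
\item[(ii)] If weak disorder holds, one has $\Psi(n)\le C\log n$.
\end{itemize}
\end{proposition}

\begin{rem}
We do not locate $h_c$ or identify the critical exponent, and \eqref{eq:cont} is not expected to be sharp. Any bound $\Psi(n)=O(n^{1/2-\varepsilon})$ would improve it to $O(u^{1+2\varepsilon})$, by Theorem~\ref{thm:general}. A power saving of this kind is known for rotationally invariant first-passage percolation \cite{ABR}.
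\end{rem}

Table~\ref{tab} gathers the different cases.

\begin{table}[ht]
\begin{tabular}{lll}
\hline
Disorder & $\tf(h_c+u)$ & Reference\\
\hline
none, $d\ge5$ & of order $u$ & \cite{Giacomin}\\
on the line only & $O(u^2)$ & \cite{GT}\\
in the bulk, weak disorder & $O(u^2)$ & Theorem~\ref{thm:weak}\\
in the bulk, any $d$ and $\beta$ & $O(u\,\ell(1/u))$ & Theorem~\ref{thm:cont}\\
\hline
\end{tabular}
\medskip
\caption{The excess free energy near the critical point.}\label{tab}
\end{table}

\section{The model without defect}\label{sec:bulk}

\subsection{Preliminary observations}

The following facts hold for every $h$, which we omit from the notation. If $\Pi\subset\Pi^{(1)}\cup\dots\cup\Pi^{(J)}$ and $0<q\le\beta$, then
\begin{equation}\label{eq:union}
T(\Pi)\le\max_jT(\Pi^{(j)})+\frac{\log J}\beta,\qquad e^{qT(\Pi)}\le\sum_je^{qT(\Pi^{(j)})}.
\end{equation}
If the paths of $\Pi$ are cut at fixed times, then $T(\Pi)$ is at most the sum of the values of the sets of pieces, and these values are independent. Equality holds when $\Pi$ consists of all paths through prescribed points at these times.

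For paths on $[a,a+n]$, the value $T(\Pi)$ is a convex function of $\omega$. Its partial derivatives are the probabilities of visiting each site. They are non-negative, and they sum to $1$ at each time $i\in(a,a+n]$. Hence $T(\Pi)$ is $\sqrt n$-Lipschitz, and Gaussian concentration \cite{Ledoux} gives
\begin{equation}\label{eq:conc}
\Var T(\Pi)\le n,\qquad \bbE e^{q(T(\Pi)-\bbE T(\Pi))}\le e^{q^2n/2}\quad(q\in\bbR).
\end{equation}
The expected maximum of $J$ centered variables satisfying this exponential bound is at most $\sqrt{2n\log J}$. In the setting of \eqref{eq:union}, we get
\begin{equation}\label{eq:max}
\bbE T(\Pi)\le\max_j\bbE T(\Pi^{(j)})+\sqrt{2n\log J}+\frac{\log J}\beta .
\end{equation}

In the rest of this section $h=0$. We write $T(a,Q;b,Q')$ for the value of the set of paths on $[a,b]$ from $Q$ to $Q'$, omitting braces for singletons. A site $x$ is \emph{even} if $|x|_1$ is even. For $(j,y)$ reachable from $(0,0)$, let
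\[
s(j,y):=jf_0-\bbE T(0,0;j,y).
\]
The function $s$ is subadditive, and invariant under signed permutations of the coordinates of $y$. Since $s(2j,0)\ge0$ by Proposition~\ref{prop:F}, going to $y$ and back gives
\begin{equation}\label{eq:refl}
0\le s(2j,0)\le2s(j,y).
\end{equation}

We begin with a rough bound, obtained by Alexander's reflection argument \cite{Alexander}.

\begin{lemma}\label{lem:rough}
For even $n\ge2$, one has $s(n,0)\le C\sqrt{n\log n}$.
\end{lemma}

\begin{proof}
Let $j=n/2$, and let $k$ be even. Sort the paths from $(0,0)$ to $(kj,0)$ by their positions at the multiples of $j$. There are at most $(2j+1)^{dk}$ classes, each with mean value at most $kjf_0-k\min_ys(j,y)$. Apply \eqref{eq:max}, divide by $k$, and let $k\to\infty$. This yields
\[
\min_ys(j,y)\le\sqrt{2dj\log(2j+1)}+\frac d\beta\log(2j+1),
\]
and \eqref{eq:refl} concludes.
\end{proof}

\subsection{Concentration below the Gaussian scale}

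Until the end of Section~\ref{sec:proofi}, $r$ is a large even integer, and
\begin{equation}\label{eq:param}
m:=\lfloor r^{1/4}\rfloor,\qquad t:=\Big\lfloor\frac r{(\log r)^2}\Big\rfloor,\qquad q:=\frac1{10}\sqrt{\frac{\log r}r}.
\end{equation}
The next lemma uses the averaging device of Benjamini, Kalai and Schramm \cite{BKS}.

\begin{lemma}\label{lem:BKS}
Let $n\le r$ be even. Let $Q,Q'$ be sets of even sites, of diameter at most $r$, joined by at least one path on $[0,n]$. Then
\begin{equation}\label{eq:upper}
\bbE\exp\Big(q\big[T(0,Q;n,Q')-\bbE T(0,Q;n+4m,Q')\big]\Big)\le2.
\end{equation}
If $n\ge4m$, then also
\begin{equation}\label{eq:lower}
\bbE\exp\Big(q\big[\bbE T(0,0;n-4m,0)-T(0,0;n,0)\big]\Big)\le2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal Z:=\{2je_1:\ 0\le j<m\}$. Let $\omega^*$ be the maximum of $|\omega_{i,x}|$ over $-2m\le i\le n+2m$ and over $x$ within distance $2r$ of $Q$.

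Fix $z\in\mathcal Z$. A path from $x\in Q$ to $y\in Q'$ can be extended by $2m$ deterministic steps at each end, so that it goes from $x+z$ to $y+z$. This map is injective, and it changes the energy by at most $4m\omega^*$. Averaging over $z$, we get $T(0,Q;n,Q')\le U+4m\omega^*$, where
\[
U:=\frac1m\sum_{z\in\mathcal Z}T(-2m,Q+z;\,n+2m,Q'+z).
\]
By translation invariance, $\bbE U=\bbE T(0,Q;n+4m,Q')$.

The partial derivatives of $U$ lie in $[0,1]$, and their sum is $n+4m\le2r$. Let $\mu_{i,x}$ be the derivative with respect to $\omega_{i,x}$ of the term $z=0$. Translation invariance gives
\[
\bbE\frac{\partial U}{\partial\omega_{i,x}}=\frac1m\sum_{z\in\mathcal Z}\bbE\mu_{i,x-z}\le\frac1m .
\]
Lemma~\ref{lem:hyper} therefore applies, with $\sigma^2=4r/\log m\le20r/\log r$. As $2q\sigma\le1$, we obtain $\bbE e^{\pm2q(U-\bbE U)}\le2$.

On the other hand $qm\log r\to0$, so for large $r$ Jensen's inequality gives
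\[
\bbE e^{8qm\omega^*}\le(\bbE e^{\omega^*})^{8qm}\le(Cr^{d+1})^{8qm}\le2.
\]
The Cauchy--Schwarz inequality yields \eqref{eq:upper}.

For \eqref{eq:lower}, take $Q=\{0\}$ and $U:=\frac1m\sum_{z\in\mathcal Z}T(2m,z;n-2m,z)$. The same extension gives $T(0,0;n,0)\ge U-4m\omega^*$, and we conclude in the same way.
\end{proof}

\subsection{The mean cost of a return to the line}

The following rate is the one found in \cite[Theorem 1.2]{AZ} for a free endpoint. The proof follows the two-scale strategy of that paper. We give it in full, because we need both endpoints on the line, as well as $\beta=\infty$.

\begin{lemma}\label{lem:mean}
For even $r\ge2$, one has $s(r,0)\le C\sqrt r\,\ell(r)$.
\end{lemma}

\begin{proof}
We may assume that $r$ is large. In addition to \eqref{eq:param}, set
\begin{gather*}
\theta:=(2d+8)\sqrt{t\log t},\qquad \tau:=2d(t+1),\\
R:=\max\{|y|_\infty:\ s(j,y)\le\theta\text{ for some }j\le t\}.
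\end{gather*}
Since $s(0,0)=0$, we have $0\le R\le t$. Let $n$ be the largest even integer with $2(n+4m+2\tau)\le r$, so that the difference between the two sides is $0$ or $2$. Put $K:=n/t$, which lies between $1$ and $(\log r)^2$.

\smallskip
\textbf{Step 1: displacements up to $R$ are cheap.} We show that
\begin{equation}\label{eq:steer}
s(\tau,z)\le C\theta\qquad\text{for every even site $z$ with }|z|_\infty\le R.
\end{equation}
By symmetry, there are $j\le t$ and $y$ with $y_1=R$ and $s(j,y)\le\theta$. Fix an integer $0\le\rho\le R$. Every path from $(0,0)$ to $(j,y)$ visits a point $(i,w)$ with $w_1=\rho$. There are at most $(t+1)(2t+1)^d$ such points, and the paths through $(i,w)$ have mean value at most $jf_0-s(i,w)$. By \eqref{eq:max}, one of these points satisfies
\[
s(i,w)\le\theta+C\sqrt{t\log t}\le C\theta.
\]
Following $w$ by its mirror image $(\rho,-w_2,\dots,-w_d)$ gives $s(2i,2\rho e_1)\le C\theta$, with $i\le t$. The same holds in each of the $2d$ coordinate directions.

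Now write $z=2z'+z''$, with $|z'|_\infty\le R$ and $|z''|_\infty\le1$. Then $|z''|_1$ is even. We reach $z$ by $d$ moves as above and $|z''|_1$ single steps, each step costing $s(1,e_1)=f_0$. This takes an even time, at most $\tau$. Lemma~\ref{lem:rough} fills the remaining time at cost $C\theta$, and \eqref{eq:steer} follows.

\smallskip
\textbf{Step 2: large displacements are rare.} Let $N=kn$, and cut each path from $(0,0)$ to $(N,0)$ into consecutive pieces. A piece ends as soon as its displacement has sup norm $R+1$, or its duration is $t$, or time $N$ is reached. Call the path \emph{tame} if the number $p$ of pieces is at most $4N/t$, and \emph{wild} otherwise.

At most $N/t+1$ pieces have a displacement of norm less than $R+1$. Every other piece has an increment $(j,y)$ with $s(j,y)>\theta$, by the definition of $R$. A wild path has at least $p/2$ pieces of this second kind.

There are at most $(t(2t+1)^d)^p\le t^{(d+2)p}$ sequences of $p$ increments. Take $q_0:=\sqrt{\log t/t}$, which is at most $\beta$ for large $r$. By \eqref{eq:union} and \eqref{eq:conc},
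\[
\bbE e^{q_0(T(\mathrm{wild})-Nf_0)}\le\sum_{p>4N/t}t^{(d+2)p}\,e^{-q_0\theta p/2+q_0^2N/2}\le\sum_{p>4N/t}t^{-p}.
\]
Here we used $q_0\theta/2=(d+4)\log t$ and $q_0^2N/2\le(p/8)\log t$.

Jensen's inequality now gives $\limsup_k\bbE T(\mathrm{wild})/N<f_0$. Since $\bbE T(0,0;N,0)/N\to f_0$, the bound \eqref{eq:max} with $J=2$ implies
\begin{equation}\label{eq:tame}
\lim_{k\to\infty}\frac1k\bbE T(\mathrm{tame})=nf_0 .
\end{equation}

\smallskip
\textbf{Step 3: coarse-graining at scale $n$.} For $v\in\bbZ^d$, let $Q_v$ be the set of even sites in $(R+1)v+\{0,\dots,R\}^d$. Given a tame path, define $v_0=0,v_1,\dots,v_k$ by $\pi_{jn}\in Q_{v_j}$.

Along one piece, the path oscillates by at most $2(R+1)$. So if $p_j$ pieces overlap $((j-1)n,jn)$, then $|v_j-v_{j-1}|_\infty\le2p_j+1$. As $\sum_jp_j\le p+k$ and $p\le4Kk$, we get $\sum_j|v_j-v_{j-1}|_\infty\le11Kk$. The number of possible sequences $(v_j)$ is therefore at most
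\begin{equation}\label{eq:count}
e^{11k}\Big(\sum_{v\in\bbZ^d}e^{-|v|_\infty/K}\Big)^k\le(CK^d)^k .
\end{equation}

Let $Q,Q'$ be two of these cubes, joined by a path on $[0,n]$. Fix $x_0\in Q$ and $y_0\in Q'$, and put $n':=n+4m$. Let $(x,y)\in Q\times Q'$ maximize $T(0,x;n',y)$. By \eqref{eq:union}, this maximum is at least $T(0,Q;n',Q')-C\log r$. Moreover
\begin{multline*}
T(-\tau,x_0;n'+\tau,y_0)\\
\ge T(-\tau,x_0;0,x)+T(0,x;n',y)+T(n',y;n'+\tau,y_0).
\end{multline*}
The pair $(x,y)$ depends only on the environment at times in $(0,n']$. By \eqref{eq:steer}, the first and last terms each have mean at least $\tau f_0-C\theta$. Taking expectations, we obtain
\begin{align*}
\bbE T(0,Q;n',Q')&\le n'f_0-s(n'+2\tau,y_0-x_0)+C\theta\\
&\le nf_0-\tfrac12s(r,0)+C\theta .
\end{align*}
The last line uses \eqref{eq:refl}, the choice of $n$, and $m\le\theta$.

We sum over the sequences $(v_j)$ using \eqref{eq:union}. By \eqref{eq:upper}, \eqref{eq:count} and the independence of the $k$ time slabs,
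\[
\bbE e^{qT(\mathrm{tame})}\le\Big(2CK^d\exp\big(q[nf_0-\tfrac12s(r,0)+C\theta]\big)\Big)^k .
\]
Jensen's inequality and \eqref{eq:tame} give $s(r,0)\le C\theta+2q^{-1}\log(2CK^d)$. Since $\theta\le C\sqrt{r/\log r}$ and $\log K\le2\log\log r$, the lemma is proved.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bulk}(i)}\label{sec:proofi}

It suffices to bound $\Psi(r)$ for large even $r$. Consider the intervals $[a,b]\subset[0,r]$ with even endpoints. Call such an interval \emph{short} if $b-a\le2t$, and \emph{regular} if $a<b$ are multiples of $2t$. Each interval splits into at most two short ones and at most one regular one. By superadditivity, it is enough to bound the expected maximum of $(-G^0(a,b))_+$ over each family.

There are at most $r^2$ short intervals. By Lemma~\ref{lem:rough} and \eqref{eq:conc}, they contribute at most $C\sqrt{t\log r}\le C\sqrt{r/\log r}$.

There are at most $(\log r)^4$ regular intervals. For each of them, \eqref{eq:lower} reads
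\[
\bbE\exp\Big(q\big[-G^0(a,b)-4mf_0-s(b-a-4m,0)\big]\Big)\le2 .
\]
By Lemma~\ref{lem:mean}, they contribute at most
\[
C\sqrt r\,\ell(r)+q^{-1}\log\big(1+2(\log r)^4\big)\le C\sqrt r\,\ell(r).
\]
This proves (i). \qed

\subsection{Proof of Proposition~\ref{prop:bulk}(ii)}

Let $W_j(x):=\exp(\beta T(0,0;j,x)-\beta j\lambda)$, so that $W_j=\sum_xW_j(x)$. Under weak disorder $\inf_jW_j>0$ a.s., so there is $c>0$ with $\bbP(W_j\ge c)\ge1/2$ for all $j$. Hence, for each $j\ge1$, some site $x_j$ satisfies
\[
\bbP\big(W_j(x_j)\ge c(2j+1)^{-d}\big)\ge\tfrac12(2j+1)^{-d}.
\]
Put $X_j:=\log W_j(x_j)$ and $L:=\log n$. For a suitable constant $\kappa\ge1$, we have $\bbP(X_j\ge-\kappa L)\ge e^{-\kappa L}$ for all $1\le j\le n$.

The variable $X_j$ is convex in $\omega$, and $\bbE e^{X_j}\le1$. It is the sum of $\beta\omega_{j,x_j}$ and an independent variable, so its law has a positive density. Lemma~\ref{lem:convex} gives
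\begin{equation}\label{eq:Xtail}
\bbP\big(X_j\le-CL-Cy\sqrt L\big)\le e^{-y^2/2}\qquad(y\ge0).
\end{equation}

By Jensen's inequality, $f_0\le\lambda$. For even $0\le a<b\le n$, set $j=(b-a)/2$ and keep only the paths through $(a+j,x_j)$. This gives $\beta G^0(a,b)\ge X+X'$, where $X$ and $X'$ both have the law of $X_j$. At most $2n^2$ such variables are involved. A union bound in \eqref{eq:Xtail} yields
\[
\Psi(n)\le CL+C\sqrt{L\log(2n^2)}\le C\log n .
\]
This proves (ii). \qed

\section{Proof of the results on the model with a defect line}\label{sec:defect}

In this section all times are even, and $\psi$ satisfies \eqref{eq:psi}. We set $\phi_n(h):=\bbE G^h(0,n)$, so that $\tf(h)=\lim_n\phi_n(h)/n=\sup_n\phi_n(h)/n$.

For $h\ge0$ and $a\le b\le c$, we have
\begin{equation}\label{eq:super}
G^h(a,c)\ge G^h(a,b)+G^h(b,c),\qquad G^h(a,b)\ge G^0(a,b)+h\ind_{\{b>a\}}.
\end{equation}
Splitting $[0,n]$ into three intervals, we deduce
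\begin{equation}\label{eq:maxG}
\max_{0\le a\le b\le n}G^h(a,b)\le G^h(0,n)+2D(n).
\end{equation}

Changing $h$ into $h+u$ amounts to shifting the $n/2$ variables $\omega_{2,0},\dots,\omega_{n,0}$ by $u$. Therefore
\begin{equation}\label{eq:shift}
\phi_n(h+u)=\bbE\big[G^h(0,n)\,\mathcal L_u\big],\qquad
\mathcal L_u:=\exp\Big(u\sum_{i=1}^{n/2}\omega_{2i,0}-\frac{u^2n}4\Big).
\end{equation}

\subsection{A finite-size estimate, uniform in $h$}

The next lemma replaces the renewal property. In the pinned phase, $G^h(0,n)$ may fluctuate by $\sqrt n$. Its mean is nevertheless determined with the precision of the model without defect.

\begin{lemma}\label{lem:finite}
For all $h\ge0$ and even $n\ge2$, one has $0\le n\tf(h)-\phi_n(h)\le C\psi(n)$, where $C=C(\beta,A,\chi)$.
\end{lemma}

\begin{proof}
Sort the paths from $(0,0)$ to $(2n,0)$ by their last zero $a\le n$ and their first zero $b\ge n$. There are at most $n^2$ classes. During $(a,b]$, the reward $h$ is collected once if $b>n$, and not at all if $b=n$. By \eqref{eq:union},
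\begin{multline*}
G^h(0,2n)\le\max_{a\le n\le b}\Big\{G^h(0,a)+G^0(a,b)+h\ind_{\{b>n\}}+G^h(b,2n)\Big\}\\
+\frac2\beta\log n .
\end{multline*}
From \eqref{eq:super} and \eqref{eq:maxG}, we get
\begin{align*}
G^h(0,a)&\le G^h(0,n)+D(2n),\\
G^0(a,b)&\le G^0(0,2n)+2D(2n),\\
h\ind_{\{b>n\}}+G^h(b,2n)&\le G^h(n,2n)+D(2n).
\end{align*}
Since $\phi_{2n}(0)\le0$, taking expectations gives
\[
\phi_{2n}(h)\le2\phi_n(h)+4\Psi(2n)+\frac2\beta\log n\le2\phi_n(h)+C\psi(2n).
\]
Iterating, and using \eqref{eq:psi} with $\chi<1$, we find
\[
\tf(h)\le\frac{\phi_n(h)}n+C\sum_{j\ge1}\frac{\psi(2^jn)}{2^jn}\le\frac{\phi_n(h)+C\psi(n)}n .
\]
The other inequality is contained in Proposition~\ref{prop:F}.
\end{proof}

\subsection{Rare stretches at the critical point, proof of Theorem~\ref{thm:general}}

We use the idea of \cite{GT}. At $h_c$, a favorable stretch cannot be worth more than the cost of reaching it. Here the stretch is reached through the random bulk.

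\begin{lemma}\label{lem:rare}
For all even $n\ge2$ and all integers $k\ge1$,
\[
\bbP\big(G^{h_c}(0,n)>4\psi(kn)\big)\le1/k .
\]
\end{lemma}

\begin{proof}
Let $M:=\max_{0\le a\le b\le kn}G^{h_c}(a,b)$, which is non-negative. Since $\tf(h_c)=0$, we have $\phi_{kn}(h_c)\le0$, and \eqref{eq:maxG} gives $\bbE M\le2\psi(kn)$. Thus $M\le4\psi(kn)$ with probability at least $1/2$.

But $M$ dominates the $k$ IID variables $G^{h_c}((j-1)n,jn)$, $1\le j\le k$. The probability $p$ in the statement therefore satisfies $(1-p)^k\ge1/2$, whence $p\le1/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $G:=G^{h_c}(0,n)$. By Lemma~\ref{lem:rare} and \eqref{eq:psi}, we have $\bbP(G>4Ak^\chi\psi(n))\le1/k$ for all $k\ge1$. Fix $\rho\in(1,1/\chi)$, with conjugate exponent $\rho'$. Summing over dyadic $k$ gives $\|G_+\|_\rho\le C\psi(n)$.

Since $\|\mathcal L_u\|_{\rho'}=e^{(\rho'-1)u^2n/4}$, H\"older's inequality in \eqref{eq:shift} yields
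\begin{equation}\label{eq:window}
\phi_n(h_c+u)\le C\psi(n)\qquad\text{whenever }u^2n\le4 .
\end{equation}
For $u\in(0,1]$, take $n=2\lceil u^{-2}\rceil\le4u^{-2}$. Lemma~\ref{lem:finite} and \eqref{eq:window} give
\[
\tf(h_c+u)\le C\psi(n)/n\le Cu^2\psi(u^{-2}).
\]

For the number of contacts, fix $n$ and take $u=n^{-1/2}$. By convexity in $h$, by \eqref{eq:window}, and since $\phi_n(h_c)\ge\phi_n(0)\ge-\Psi(n)$,
\[
u\,\bbE\langle\cN_n\rangle_{n,h_c}\le\phi_n(h_c+u)-\phi_n(h_c)\le C\psi(n).\qedhere
\]
\end{proof}

\subsection{The general case, proof of Theorem~\ref{thm:cont}}

By Proposition~\ref{prop:bulk}(i), the function $\psi(x)=C\sqrt x\,\ell(x)$ satisfies \eqref{eq:psi} with $\chi=1/2$. Theorem~\ref{thm:general} then gives \eqref{eq:cont}.

In particular the right derivative of $\tf$ at $h_c$ is $0$. As $\tf$ is convex and non-decreasing, it follows that $\tf'(h_c)=0$ and that $\tf$ vanishes on $(-\infty,h_c]$.

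It remains to bound the second difference
\[
\Delta_u(h):=\tf(h+u)+\tf(h-u)-2\tf(h).
\]
We may assume that $u$ is small, since $\tf$ is $\frac12$-Lipschitz. If $h<u$, then
\[
\Delta_u(h)\le2\tf(2u)\le2\tf(h_c+2u)\le Cu\,\ell(1/u).
\]

Suppose now that $h\ge u$, and let $n$ be such that $u^2n\le2$. The variable $\mathcal L_u+\mathcal L_{-u}-2$ is centered, and its second moment is
\[
4\big(\cosh(u^2n/2)-1\big)\le(u^2n)^2 .
\]
By \eqref{eq:shift}, the Cauchy--Schwarz inequality and \eqref{eq:conc},
\[
\phi_n(h+u)+\phi_n(h-u)-2\phi_n(h)\le u^2n\sqrt{\Var G^h(0,n)}\le u^2n^{3/2}.
\]
Lemma~\ref{lem:finite} applies at $h-u$, $h$ and $h+u$, and gives
\[
\Delta_u(h)\le u^2\sqrt n+C\,\ell(n)/\sqrt n .
\]
Choose $n=2\lceil u^{-2}\ell(1/u)/2\rceil$. For small $u$, we have $u^2n\le2$, and $\ell(n)$ is comparable to $\ell(1/u)$. In all cases, therefore, $\Delta_u(h)\le Cu\sqrt{\ell(1/u)}$.

Finally, denoting one-sided derivatives by $\tf'_\pm$, convexity gives
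\[
\Delta_u(h)=\int_0^u\big(\tf'_+(h+v)-\tf'_-(h-v)\big)\,dv\ge\frac u2\Big(\tf'_+\big(h+\tfrac u2\big)-\tf'_-\big(h-\tfrac u2\big)\Big).
\]
Letting $u\to0$ shows that $\tf$ is differentiable everywhere, and \eqref{eq:mod} follows from the same inequality. \qed

\subsection{The case of weak disorder, proof of Theorem~\ref{thm:weak}}

By Proposition~\ref{prop:bulk}(ii), we can take $\psi(x)=B\log(ex)$ for some constant $B$. Write $G:=G^{h_c}(0,n)$, and apply Lemma~\ref{lem:rare} with $k=\lfloor e^{y/(4B)}/(en)\rfloor$. This gives
\[
\bbP(G>y)\le2en\,e^{-y/(4B)}\qquad(y\ge0),
\]
the bound being trivial when $k=0$. Integrating, we get $\bbE e^{G/(8B)}\le1+2en$.

The shift in \eqref{eq:shift} has relative entropy $\bbE[\mathcal L_u\log\mathcal L_u]=u^2n/4$. The entropy inequality yields
\[
\phi_n(h_c+u)=\bbE[G\mathcal L_u]\le8B\Big(\log(1+2en)+\frac{u^2n}4\Big).
\]
Dividing by $n$ and letting $n\to\infty$, we obtain $\tf(h_c+u)\le2Bu^2$. \qed

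\appendix

\section{Estimates on functions of Gaussian variables}

Below, $U$ and $X$ are functions of finitely many IID standard Gaussian variables.

\subsection{Concentration for functions with small influences}

The first lemma is a version of the inequality of Bena\"im and Rossignol \cite{BR}, which is an exponential form of Talagrand's inequality \cite{Talagrand}. We use the semigroup method, see \cite{Chatterjee}, and the iteration of \cite[Ch.~3]{Ledoux}.

\begin{lemma}\label{lem:hyper}
Let $U$ be Lipschitz, with $0\le\partial_iU\le1$ and $\sum_i\partial_iU\le n$ a.e. Suppose that $\bbE\,\partial_iU\le1/m$ for all $i$, where $m\ge2$. Then, with $\sigma^2:=2n/\log m$,
\[
\bbE e^{q(U-\bbE U)}\le2\qquad\text{for }|q|\le1/\sigma .
\]
\end{lemma}

\begin{proof}
Let $g:=e^{qU/2}$ and $\mu_i:=\partial_iU$, and let $(P_v)_{v\ge0}$ be the Ornstein--Uhlenbeck semigroup. The variance identity and Nelson's inequality $\|P_{v/2}w\|_2\le\|w\|_{1+e^{-v}}$ give
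\[
\Var g=\int_0^\infty e^{-v}\sum_i\|P_{v/2}\partial_ig\|_2^2\,dv\le\frac{q^2}4\int_0^\infty e^{-v}\sum_i\|g\mu_i\|_{1+e^{-v}}^2\,dv .
\]
Put $x:=\tanh(v/2)$, so that $(1+e^{-v})^{-1}=\frac12+\frac x2$. By H\"older's inequality, and since $0\le\mu_i\le1$,
\[
\|g\mu_i\|_{1+e^{-v}}^2\le\bbE[g^2\mu_i]\,\big(\bbE\mu_i^{1/x}\big)^x\le\bbE[g^2\mu_i]\,m^{-x}.
\]
As $e^{-v}dv=2(1+x)^{-2}dx\le2\,dx$, we obtain $\Var g\le\frac14q^2\sigma^2\,\bbE g^2$.

In terms of $\varphi(q):=\bbE e^{q(U-\bbE U)}$, this reads
\[
\varphi(q)\le(1-q^2\sigma^2/4)^{-1}\varphi(q/2)^2 .
\]
We iterate, and use that $\varphi(2^{-k}q)^{2^k}\to1$. For $|q|\le1/\sigma$, this gives
\[
\varphi(q)\le\prod_{k\ge0}(1-4^{-k-1})^{-2^k}\le e^{2/3}\le2 .\qedhere
\]
\end{proof}

\subsection{Lower tail of a convex function}

Let $\Phi$ be the standard normal distribution function. Ehrhard's inequality \cite{Ehrhard} implies that $y\mapsto\Phi^{-1}(\bbP(X\le y))$ is concave whenever $X$ is convex. The idea of deducing lower tail bounds from this is due to Paouris and Valettas \cite{PV}.

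\begin{lemma}\label{lem:convex}
Let $X$ be convex, and suppose that its law has a positive density. Assume that $\bbE e^X\le1$ and that $\bbP(X\ge-\kappa L)\ge e^{-\kappa L}$, with $\kappa\ge1$ and $L\ge\log2$. Then, for some $C=C(\kappa)$ and all $y\ge0$,
\[
\bbP\big(X\le-CL-Cy\sqrt L\big)\le e^{-y^2/2}.
\]
\end{lemma}

\begin{proof}
The function $g(z):=\Phi^{-1}(\bbP(X\le z))$ is finite and concave. Since $1-\Phi(y)\le e^{-y^2/2}$ for $y\ge0$, the assumption gives $g(-\kappa L)\le\sqrt{2\kappa L}$.

By Markov's inequality, $\bbP(X>\kappa'L)\le e^{-\kappa'L}$. So if $\kappa'=\kappa'(\kappa)$ is large enough, then $g(\kappa'L)\ge\sqrt{2\kappa L}+\sqrt L$.

By concavity, the slope of $g$ on $(-\infty,-\kappa L]$ is therefore at least $1/((\kappa+\kappa')\sqrt L)$. It follows that
\[
g\Big(-\kappa L-(\kappa+\kappa')\sqrt L\,\big(\sqrt{2\kappa L}+y\big)\Big)\le-y,
\]
which gives the claim.
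\end{proof}

\end{document}
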